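\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{False discovery rate control with Studentized statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg (BH) procedure was long conjectured to control the false discovery rate (FDR) for two-sided tests of correlated Gaussian means. For known variances, the conjecture was recently refuted at every level. We show that the answer changes when the variance is estimated. Suppose that the t-statistics share a variance estimate with $\nu$ degrees of freedom, and let $z$ be the critical value of a single test. If $z^2\ge\nu$, then BH controls the FDR without correction, for any number of hypotheses, any means and any correlation matrix. This threshold is asymptotically exact: when $z/\sqrt\nu$ stays away from zero, the worst-case inflation of the FDR has order $1+\sqrt\nu\,(1-z^2/\nu)_+^2$. The upper bound is explicit and also covers the e-BH procedure, where it extends to arbitrary correlation the boosting previously justified by positive dependence. In contrast, if each statistic has its own variance estimate, then BH can fail even under the global null, at every level and every sample size.
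\end{abstract}

\section{Introduction}

This paper concerns the FDR of the BH procedure of \citet{BH95}, and of its e-value counterpart, the e-BH procedure of \citet{WR22}, when the inputs come from correlated t-statistics.

Write $\cK=\{1,\dots,K\}$. Except in Section~\ref{sec:separate}, the data are
\begin{equation}\label{eq:model}
X\sim \mathrm N_K(\mu,\sigma^2\Sigma),\qquad W^2\sim\sigma^2\chi^2_\nu,\qquad W>0 \text{ independent of } X,
\end{equation}
where $\Sigma$ is a correlation matrix, possibly singular and possibly unknown. By scale invariance we take $\sigma=1$. The hypothesis $H_k$ says that $\mu_k=0$. The true nulls form a set $\cN$ of size $K_0$. If a procedure rejects $R$ hypotheses, of which $F$ lie in $\cN$, its FDR is $\E[F/(R\vee1)]$.

It is convenient to work with $U_k=X_k/W$, so that the usual t-statistic is $\sqrt\nu\,U_k$. The two-sided p-values are
\[
P_k=p(|U_k|),\qquad\text{where } p(u)=\p(|t_\nu|\ge\sqrt\nu\,u).
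\]
Put $c_\alpha=p^{-1}(\alpha)$. Then $\sqrt\nu\,c_\alpha$ is the critical value of a single t-test at level $\alpha$. Finally, $\rho\in[0,1]$ denotes a number such that
\begin{equation}\label{eq:rho}
|\Sigma_{jk}|\le\rho\qquad\text{for all } k\in\cN \text{ and } j\ne k.
\end{equation}
The choice $\rho=1$ is always available.

Whether BH controls the FDR for every $\Sigma$ is an old question; see \citet{B10} for known variances, and \citet{S23} for both known variances and model \eqref{eq:model}. For known variances, \citet{D26} found a counterexample, and \citet{L26} showed that there is one at every level. A related question closes the paper of \citet{WR22}: does a multivariate Gaussian structure allow e-values to be boosted beyond what arbitrary dependence permits? We address both questions for t-statistics.

\subsection*{A brief summary of the results}

The central finding is that
\begin{quote}
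in model \eqref{eq:model}, the unmodified BH procedure at level $\alpha$ has FDR at most $K_0\alpha/K$ whenever $c_\alpha^2\ge\rho$. In particular, if the critical value is at least $\sqrt\nu$, this holds for \emph{every} $K$, $\mu$ and $\Sigma$.
\end{quote}
So, for each $\nu$, the conjecture is true on a whole interval of levels, which does not shrink as $K$ grows. To our knowledge, this is the first guarantee at the nominal level for two-sided BH that restricts neither the correlations, nor the means, nor the number of tests.

At the remaining levels, the FDR is at most $\kappa(c_\alpha,\rho)K_0\alpha/K$, where
\begin{equation}\label{eq:kappa}
\kappa(c,\rho)=1+\sqrt{\frac{\nu+1}{4\pi}}\,\log\left(1+\frac{(\rho-c^2)_+^2}{(1+\rho)^2c^2}\right).
\end{equation}
This factor takes the place of the correction $\ell_K=\sum_{k\le K}1/k$ of \citet{BY01}. At $\alpha=0.05$ and $\rho=1$, it is below $1.12$ for $\nu=10$ and below $1.69$ for $\nu=20$. The same bound holds for e-BH with e-values boosted as if they were positively dependent (Theorem~\ref{th:main} and Corollary~\ref{cor:ebh}).

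The bound has the right order as long as $c_\alpha$ stays away from zero (Theorem~\ref{th:sharp}). Hence there is a phase transition at $c_\alpha^2=\rho$, and the levels at which BH is valid for all correlation matrices extend up to $2^{-\nu/2+o(\nu)}$ (Corollary~\ref{cor:threshold}).

The variance estimate has to be shared. For ordinary t-tests on the coordinates of a multivariate normal sample, we show that BH can fail under the global null, at every level and every sample size (Theorem~\ref{th:separate}). Thus the Simes inequality is false for such two-sided tests. The proofs of the negative results are in Appendix~\ref{app}.

\section{Why should it help to estimate the variance?}

FDR bounds for BH usually rest on a monotonicity property: as a null statistic becomes more extreme, the number of rejections should not fall. For z-statistics this property fails. Increasing $X_k$ moves every correlated $X_j$, and it may move a significant one back towards zero.

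A t-statistic can become extreme in a second way, through a small denominator. If the denominator is shared, this makes \emph{all} statistics more extreme, and the effect is largest for those that are already significant. Far enough in the tail, the second effect outweighs the first. We will see that the two balance when the product of the two t-statistics equals $\nu|\Sigma_{jk}|$. The BH procedure ignores statistics below the critical value $\sqrt\nu\,c_\alpha$, and this leads to the condition $c_\alpha^2\ge\rho$.

\begin{example}\label{ex:linear}
Take a Gaussian linear model with $\nu$ residual degrees of freedom. Any family of regression coefficients or estimable contrasts, of any size, satisfies \eqref{eq:model} after standardization. The condition $c_\alpha\ge1$ holds for $\nu\le5$ at $\alpha=0.05$, and for $\nu\le10$ at $\alpha=0.01$. For all pairwise comparisons in a balanced one-way layout, we may take $\rho=1/2$, and these ranges become $\nu\le9$ and $\nu\le16$.
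\end{example}

\section{Recap: step-up procedures and Gaussian dependence}

Let $t_{k,r}$, for $k,r\in\cK$, be thresholds that are nondecreasing in $r$. The associated \emph{step-up procedure} computes
\[
R=\max\big\{r\in\cK:\ |\{k:P_k\le t_{k,r}\}|\ge r\big\},\qquad \max\varnothing=0,
\]
and rejects the $R$ hypotheses with $P_k\le t_{k,R}$. We say that it has \emph{level $\alpha$ and floor $c>0$} if
\[
t_{k,r}\le\min\{\alpha r/K,\ p(c)\}\qquad\text{for all }k,r.
\]
In that case $R$ is a nondecreasing function of the quantities $|U_j|\id_{\{|U_j|\ge c\}}$, $j\in\cK$. The BH procedure has $t_{k,r}=\alpha r/K$, and hence floor $c_\alpha$.

An e-value is a nonnegative statistic with expectation at most one under the null. The e-BH procedure applies BH to the reciprocals of e-values, which may first be enlarged, or \emph{boosted}, to $E_1',\dots,E_K'$. \citet{WR22} allow any increasing boosting such that, under $H_k$,
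\begin{equation}\label{eq:boost}
\p\big(E_k'\ge K/(\alpha r)\big)\le \alpha r/K\qquad\text{for all } r\in\cK,
\end{equation}
provided that the e-values satisfy the positive dependence condition PRDS of \citet{BY01}. Under arbitrary dependence they need a more restrictive condition on an expectation. If $E_k'$ is a nondecreasing function of $|U_k|$, then e-BH is almost surely the step-up procedure whose threshold $t_{k,r}$ is the left side of \eqref{eq:boost}.

Earlier results on these problems fall into three groups.
\begin{enumerate}[(a)]
\item \emph{Restricted correlations.} In model \eqref{eq:model}, \citet{BY01} proved FDR control for two-sided tests with uncorrelated numerators, and for one-sided tests with nonnegative correlations and $\alpha<1/2$. These are the cases $\rho=0$ below. \citet{S98} proved the Simes inequality under total positivity, and \citet{Y08} studied pairwise comparisons.
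\item \emph{Known correlations.} \citet{FL22} calibrate a modified procedure to a given $\Sigma$. \citet{GS26} bound the FDR of BH, for z- and t-tests, in terms of the multiple correlation of each null statistic with all the others.
\item \emph{Arbitrary correlations and known variances.} The worst-case FDR is at least of order $\alpha\sqrt{\log(1/\alpha)}$ \citep{L26} and at most of order $\alpha\log(1/\alpha)$ \citep{W26}. Under the global null, \citet{W26} bounds it by $e\alpha$. \citet{Z26} obtains the bound $\alpha$ at levels below a cutoff depending on $K$, and under sparsity conditions on $\Sigma$.
\end{enumerate}

\section{The FDR guarantee under a shared variance estimate}

Our main result also covers one-sided tests of $\mu_k\le0$. For these, read $p(u)=\p(t_\nu\ge\sqrt\nu\,u)$ and $P_k=p(U_k)$. The number $R$ is then nondecreasing in the quantities $U_j\id_{\{U_j\ge c\}}$.

\begin{theorem}\label{th:main}
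Assume \eqref{eq:model} and \eqref{eq:rho}. Every step-up procedure with level $\alpha$ and floor $c$ satisfies
\[
\FDR\le\kappa(c,\rho)\,\frac{K_0}{K}\,\alpha .
\]
In particular, $\FDR\le K_0\alpha/K$ if $c^2\ge\rho$. For one-sided tests, the same holds with \eqref{eq:rho} weakened to $\Sigma_{jk}\ge-\rho$ for $k\in\cN$.
\end{theorem}

The proof is in Section~\ref{sec:theory}, but the case $c^2\ge\rho$ comes down to one derivative. Take $k\in\cN$ with $X_k>0$. Following \citet{FL22}, hold fixed the radius $L=(X_k^2+W^2)^{1/2}$ and the residuals $\xi_j=X_j-\Sigma_{jk}X_k$, which are jointly independent of $u=U_k$. Then
\[
U_j=\Sigma_{jk}u+\frac{\xi_j}{L}\sqrt{1+u^2},\qquad\text{so that}\qquad
\frac{\mathrm dU_j}{\mathrm du}=\frac{uU_j+\Sigma_{jk}}{1+u^2}.
\]
If $u\ge c$, $|U_j|\ge c$ and $c^2\ge\rho$, this derivative cannot have the sign opposite to $U_j$. Thus no statistic that matters to the procedure moves towards zero, and $R$ is nondecreasing in $u$.

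\begin{corollary}\label{cor:ebh}
Assume \eqref{eq:model} and \eqref{eq:rho}. Suppose that each boosted e-value $E_k'$ is a nondecreasing function of $|U_k|$ satisfying \eqref{eq:boost}. Then the e-BH procedure at level $\alpha$ has FDR at most $\kappa(c_\alpha,\rho)K_0\alpha/K$.
\end{corollary}

\begin{proof}
By \eqref{eq:boost}, the procedure is a step-up procedure with level $\alpha$ and floor $c_\alpha$.
\end{proof}

So the full PRDS boosting is valid under every correlation matrix when $c_\alpha\ge1$. Otherwise it costs a factor that does not depend on $K$.

\subsection{A few remarks on the guarantee}

\begin{enumerate}
\item The factor $\kappa(c_\alpha,\rho)$ is nondecreasing in $\alpha$. Running BH at level $\alpha/\kappa(c_\alpha,\rho)$ therefore controls the FDR at level $\alpha$. Table~\ref{tab} lists some values.

\item One can truncate instead of rescaling. For $\rho>0$, the thresholds $\min\{\alpha r/K,\,p(\sqrt\rho)\}$ control the FDR at level $\alpha$, for every $\alpha$ and $\nu$. They reproduce the BH rejections whenever the BH cutoff $\alpha R/K$ is at most $p(\sqrt\rho)$.

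\item Under the global null, the FDR of BH is the size of the test of \citet{S86}. When $c_\alpha\ge1$, Theorem~\ref{th:main} thus gives the Simes inequality for the absolute multivariate t distribution, in every dimension and for every correlation matrix. The procedures of \citet{Hoc88} and \citet{Hom88} then control the familywise error rate.

\item Suppose that each two-sided BH rejection is reported with the sign of $X_k$, and count wrong signs as false discoveries too. Apply the one-sided statement to the $2K$ hypotheses $\pm\mu_k\le0$, of which $K+K_0$ are true, with thresholds $\min\{\alpha r/(2K),\alpha/2\}$. This bounds the directional FDR by $\kappa(c_\alpha,1)(K+K_0)\alpha/(2K)$. For $c_\alpha\ge1$, this is the bound that \citet{BY05} obtained under independence.
\end{enumerate}

\begin{table}[t]
\centering
\caption{The factor $\kappa(c_\alpha,\rho)$ for two-sided tests at $\alpha=0.05$, rounded up. The last row comes from Proposition~\ref{prop:ad}. For comparison, $\ell_{100}\approx5.19$ and $\ell_{10000}\approx9.79$.}
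\label{tab}
\begin{tabular}{lcccccc}
\toprule
$\nu$ & 5 & 10 & 15 & 20 & 30 & 60\\
\midrule
$\rho=1/2$ & 1 & 1.01 & 1.07 & 1.20 & 1.55 & 2.79\\
any correlation matrix & 1 & 1.12 & 1.39 & 1.69 & 2.34 & 4.20\\
any dependence among numerators & 1.39 & 2.04 & 2.65 & 3.23 & 4.31 & 7.11\\
\bottomrule
\end{tabular}
\end{table}

\section{Theoretical analysis}\label{sec:theory}

When $c^2<\rho$, the number $R$ need not be monotone along the circles $X_k^2+W^2=L^2$. We replace part of each circle by a straight line, along which monotonicity is restored. The label of the new curve is no longer independent of $U_k$, and this dependence is what costs the factor $\kappa$.

\subsection{Two technical lemmas}

The first lemma constructs the curves. Fix $c>0$ and $\rho\in[0,1]$, put $u_*=\max\{c,\rho/c\}$, and define
\[
h(u)=\sqrt{1+u_*^2}\;\frac{c+\rho u}{c+\rho u_*}\quad\text{for } c\le u\le u_*,
\qquad h(u)=\sqrt{1+u^2}\quad\text{for } u\ge u_*.
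\]

\begin{lemma}\label{lem:path}
\begin{enumerate}[(i)]
\item Let $a\ge-\rho$, $b\in\R$ and $f(u)=au+bh(u)$. Then $f\id_{\{f\ge c\}}$ is nondecreasing on $[c,\infty)$.
\item The function $m(u)=h(u)/\sqrt{1+u^2}$ takes values in $[e^{-\Lambda},1]$, where
\[
\Lambda=\frac12\log\left(1+\frac{(\rho-c^2)_+^2}{(1+\rho)^2c^2}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=h'/h$. It equals $\rho/(c+\rho u)$ for $u<u_*$ and $u/(1+u^2)$ for $u>u_*$. On both ranges,
\[
g\ge0,\qquad 1-ug\ge0,\qquad \rho(1-ug)\le cg.
\]
The last relation is an equality on the first range, and it reads $\rho\le cu$ on the second. Hence
\[
f'=gf+a(1-ug)\ge g\,(f-c).
\]
It follows that $(f-c)/h$ is nondecreasing. Once $f$ reaches $c$, it therefore stays at or above $c$, and from then on $f'\ge0$. This proves (i).

If $c^2\ge\rho$, then $m\equiv1$. Otherwise $u_*=\rho/c$. On $[c,u_*]$ we have $g\ge u/(1+u^2)$, so $m$ increases from $m(c)$ to $1$. Finally,
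\[
m(c)^{-2}=\frac{(c^2+\rho^2)(1+c^2)}{(1+\rho)^2c^2}=1+\frac{(\rho-c^2)^2}{(1+\rho)^2c^2}. \qedhere
\]
\end{proof}

The second lemma measures the cost of leaving the circles. For $m\equiv1$ it is a standard superuniformity bound; see \citet{BR08}.

\begin{lemma}\label{lem:envelope}
Let $U$ and $L$ be independent, with $p(U)$ uniform on $[0,1]$ and $L^2\sim\chi^2_{\nu+1}$. Let $m:[c,\infty)\to[e^{-\Lambda},1]$ be measurable, and put $V=Lm(U)$ on $\{U\ge c\}$. Let $R(u,v)\in\{0,\dots,K\}$ be measurable, and nondecreasing in $u\ge c$ for each $v$. Then, for every $\gamma>0$,
\[
\E\left[\frac{\id_{\{U\ge c,\ p(U)\le\gamma R(U,V)\}}}{R(U,V)\vee1}\right]\le\gamma\left(1+\Lambda\sqrt{\frac{\nu+1}{\pi}}\right).
\]
\end{lemma}

\begin{proof}
Fix $v$, and let $A_v=\{u\ge c:p(u)\le\gamma R(u,v)\}$. If this set is nonempty, let $r_0\ge1$ be the least value of $R(\cdot,v)$ on it, attained at $u_0$. Every $u\in A_v$ has either $R(u,v)=r_0$ or $u>u_0$. In both cases $p(u)\le\gamma r_0$. Therefore
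\begin{equation}\label{eq:inner}
\int_{A_v}\frac{\p(U\in\mathrm du)}{R(u,v)}\le\frac{\gamma r_0}{r_0}=\gamma.
\end{equation}

Let $q$ be the density of $\log L$. Given $U=u\ge c$, the density of $\log V$ at $y$ is $q(y-\log m(u))$, which is at most $q^*(y)=\max_{0\le a\le\Lambda}q(y+a)$. By Tonelli's theorem and \eqref{eq:inner}, the expectation in the lemma is at most $\gamma\int q^*$.

Since $q(y)\propto\exp\{(\nu+1)y-e^{2y}/2\}$ is unimodal, $\int q^*=1+\Lambda\max q$. With $s=(\nu+1)/2$, Stirling's bound $\Gamma(s)\ge\sqrt{2\pi}\,s^{s-1/2}e^{-s}$ gives
\[
\max q=\frac{2s^se^{-s}}{\Gamma(s)}\le\sqrt{\frac{\nu+1}{\pi}}. \qedhere
\]
\end{proof}

Lemma~\ref{lem:envelope} can be read in terms of e-values. The ratio of $q^*$ to the marginal density of $\log V$ bounds the failure of $p(U)$ to be a p-value given $V$. After division by $\int q^*$, this ratio is an e-value. As in the analysis of e-BH, only its expectation enters the bound. A likelihood-ratio envelope plays a similar role in the factor models of \citet{L26}.

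\subsection{FDR for correlated Gaussian numerators}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Consider two-sided tests and fix $k\in\cN$. Put
\[
U=|X_k|/W,\quad L=(X_k^2+W^2)^{1/2},\quad a_j=\operatorname{sign}(X_k)\,\Sigma_{jk},\quad \xi_j=X_j-\Sigma_{jk}X_k .
\]
The three objects $U$, $L$ and $(a_j,\xi_j)_{j\ne k}$ are independent, and $L^2\sim\chi^2_{\nu+1}$. Condition on the third. On $\{U\ge c\}$, let $V=Lm(U)=Wh(U)$, with $m$ as in Lemma~\ref{lem:path}. Then
\begin{equation}\label{eq:repr}
|U_k|=U,\qquad U_j=a_jU+\frac{\xi_j}{V}\,h(U)\quad(j\ne k).
\end{equation}
Since $|a_j|\le\rho$, Lemma~\ref{lem:path}(i) applies to both $U_j$ and $-U_j$. It shows that $|U_j|\id_{\{|U_j|\ge c\}}$ is nondecreasing in $U\ge c$ for fixed $V$. Hence $R=R(U,V)$ satisfies the assumption of Lemma~\ref{lem:envelope}.

If $H_k$ is rejected, then $U\ge c$ and $p(U)\le\alpha R/K$. Lemmas~\ref{lem:path}(ii) and~\ref{lem:envelope}, with $\gamma=\alpha/K$, now give
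\[
\E\left[\frac{\id_{\{H_k\text{ is rejected}\}}}{R\vee1}\right]\le\kappa(c,\rho)\,\frac\alpha K .
\]
Summing over $k\in\cN$ proves the claim.

For one-sided tests, put $Z=X_k-\mu_k$, $U=Z/W$ and $L=(Z^2+W^2)^{1/2}$. Put also $a_j=\Sigma_{jk}$ and $\xi_j=X_j-a_jZ$. The formula for $U_j$ in \eqref{eq:repr} now holds for all $j$, including $j=k$, and $a_j\ge-\rho$. By Lemma~\ref{lem:path}(i), $R$ is again nondecreasing in $U\ge c$. Since $\mu_k\le0$, we have $U_k\le U$. Rejection of $H_k$ therefore still implies $U\ge c$ and $p(U)\le\alpha R/K$, and the proof ends as before.
\end{proof}

\subsection{FDR for arbitrarily dependent numerators}

A shared denominator makes the bound independent of $K$ even without joint normality. The resulting constant is the limit of \eqref{eq:kappa} as $\rho\to\infty$.

\begin{proposition}\label{prop:ad}
Let $X$ be any random vector independent of $W$, with $X_k\sim\mathrm N(0,1)$ for $k\in\cN$. For two-sided tests, every step-up procedure with level $\alpha$ and floor $c$ satisfies
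\[
\FDR\le\left(1+\sqrt{\frac{\nu+1}{4\pi}}\,\log(1+c^{-2})\right)\frac{K_0}{K}\,\alpha .
\]
\end{proposition}

\begin{proof}
Fix $k\in\cN$, define $U$ and $L$ as in the two-sided case above, and take $m(u)=u/\sqrt{1+u^2}$. Then $V=|X_k|$, and we may take $\Lambda=\frac12\log(1+c^{-2})$. Without changing the law of $(X,W)$, we may write $X$ as a measurable function of $|X_k|$ and a uniform variable that is independent of $(|X_k|,W)$. Condition on this variable. For fixed $V$, the vector $X$ is then fixed, and $|U_j|=|X_j|U/V$ is nondecreasing in $U$. Apply Lemma~\ref{lem:envelope} and sum over $k\in\cN$.
\end{proof}

\subsection{An optimality result}

Let $I(\nu,\alpha,\rho)$ be the supremum of $\FDR/\alpha$ for the two-sided BH procedure, taken over all $K$, $\mu$ and $\Sigma$ satisfying \eqref{eq:rho}. The case $K=1$ shows that $I\ge1$. By Theorem~\ref{th:main}, $I=1$ when $c_\alpha^2\ge\rho$. The next result says that this condition is not an artifact of the proof.

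\begin{theorem}\label{th:sharp}
For each $\varepsilon\in(0,1)$ there are constants $0<b<b'<\infty$, depending only on $\varepsilon$, such that
\[
b\left(1+\sqrt\nu\,(\rho-c_\alpha^2)_+^2\right)\le I(\nu,\alpha,\rho)\le b'\left(1+\sqrt\nu\,(\rho-c_\alpha^2)_+^2\right)
\]
for all $\nu\ge1$, all $\rho\in[0,1]$ and all $\alpha$ with $c_\alpha\ge\varepsilon$.
\end{theorem}

For example, take $\rho=1$ and a critical value $c\sqrt\nu$. If $c\ge1$, there is no inflation at all. For any fixed $c\in(0,1)$, the worst-case inflation grows like $\sqrt\nu$. The transition takes place in a window $1-c\asymp\nu^{-1/4}$.

The lower bound uses a one-factor model in which nulls and signals have loadings of opposite signs, as in \citet{D26} and \citet{L26}. Following the idea of \citet{Su18}, the signals are arranged so that the BH cutoff tracks a null p-value over many scales. Here this has to be done against the pull of the shared denominator.

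\begin{corollary}\label{cor:threshold}
Let $\alpha^*_\nu$ be the supremum of all $a$ such that two-sided BH controls the FDR at every level $\alpha\le a$, for all $K$, $\mu$ and $\Sigma$. Then $\alpha_\nu^*\ge\p(|t_\nu|\ge\sqrt\nu)$ for every $\nu$, and
\[
\log\alpha^*_\nu=-\frac{\nu}{2}\log2+O(\nu^{3/4})\qquad\text{as }\nu\to\infty.
\]
\end{corollary}

\section{Separate variance estimates}\label{sec:separate}

Now suppose that we observe $n$ independent vectors from a $K$-variate normal distribution with unknown covariance matrix. Each mean is tested by the ordinary two-sided one-sample t-test, with $\nu=n-1$. The denominators are no longer shared, and no interval of safe levels survives.

\begin{theorem}\label{th:separate}
Fix $n\ge2$, and let all $K$ means be zero.
\begin{enumerate}[(i)]
\item For $K=3$, there are a correlation matrix with positive entries and a constant $A>0$ such that the BH procedure has
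\[
\FDR=\alpha+A\alpha^2+o(\alpha^2)\qquad\text{as }\alpha\downarrow0 .
\]
The three tests can be taken to be the paired t-tests for the pairwise comparisons of three treatments.
\item For every $\alpha\in(0,1)$, there are an integer $K$ and a positive definite correlation matrix with positive entries such that the BH procedure has $\FDR>\alpha$.
\end{enumerate}
\end{theorem}

The counterexamples of \citet{D26} and \citet{L26} need false nulls, whereas these have none. Part (i) also contrasts with \citet{Z26}, who shows that for z-tests and fixed $K$ the Simes inequality holds at all small levels.

The reason for the difference is that a very small p-value now comes mainly from a small sample variance. Any two such p-values have an asymptotically constant joint density, so pairs have no effect on the FDR at order $\alpha^2$. The sign of the error is then decided by triples of linearly dependent variables.

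\section{Conclusion}

The validity of BH for correlated Gaussian data depends on how the variance is handled.
\begin{enumerate}
\item With a shared estimate, BH is valid for all correlation matrices once the critical value reaches $\sqrt\nu$, and so is e-BH with PRDS boosting (Theorem~\ref{th:main} and Corollary~\ref{cor:ebh}).
\item Below that threshold, an explicit correction that is free of $K$ suffices. Its order cannot be improved while the critical value is comparable to $\sqrt\nu$ (Theorem~\ref{th:sharp}).
\item With separate estimates, BH can fail at every level, even under the global null (Theorem~\ref{th:separate}).
\end{enumerate}

These results have limits. At conventional levels, the guarantee without correction covers only small $\nu$. For fixed $\alpha$, the factor $\kappa$ grows without bound as $\nu\to\infty$, and Theorem~\ref{th:sharp} does not cover that regime. In particular, we do not settle whether the Simes inequality holds for two-sided z-tests with arbitrary correlation. Theorem~\ref{th:separate} determines the sign of the error, but does not show that the error is large enough to matter in practice. Its worst-case size remains to be determined.

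\appendix

\section{Remaining proofs}\label{app}

We need two estimates for the two-sided tail function $p$. The density $-p'(u)$ is proportional to $(1+u^2)^{-(\nu+1)/2}$, whose logarithmic derivative is at least $-\nu$. Hence
\begin{equation}\label{eq:low}
p(u+\delta)\ge e^{-\nu\delta}p(u)\qquad\text{for }u,\delta\ge0 .
\end{equation}
For $\nu\ge2$, inserting the factor $v/u\ge1$ into $p(u)=\int_u^\infty-p'(v)\dd v$ gives $-p'(u)/p(u)\ge(\nu-1)u/(1+u^2)$. Hence
\begin{equation}\label{eq:up}
p(u+\delta)\le e^{-\varepsilon\nu\delta/4}p(u)\qquad\text{for }\varepsilon\le u\le u+\delta\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The upper bound follows from Theorem~\ref{th:main} and $\log(1+x)\le x$. For the lower bound, write $c=c_\alpha$ and $d=(\rho-c^2)_+$. Since $I\ge1$, we may assume that $\sqrt\nu\,d^2\ge B$, where $B$ is a large constant depending only on $\varepsilon$. Then $0<d<1$, and both $\nu$ and $d\nu$ are at least $B^2$. Below, ``for large $B$'' refers to this constant.

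\emph{Step 1: the model.} Let $L^2\sim\chi^2_{\nu+1}$ and $Z\sim\mathrm N(0,1)$ be independent, and put
\[
D=2\,|\sqrt\nu/L-1|+2|Z|/L .
\]
The variables $\sqrt\nu D$ are tight as $\nu$ varies. So there is an absolute constant $M\ge1$ with $\p(D>M/(20\sqrt\nu))\le1/4$ for all $\nu$. Define
\[
\tau=c^2+\frac d2,\quad \eta=\frac{\varepsilon^2}{256},\quad \Delta=\frac{M}{d\sqrt\nu},\quad J=\left\lfloor\frac{\eta d}{\Delta}\right\rfloor,\quad \bar u=c+2\eta d .
\]
For large $B$ we have $J\ge\eta\sqrt\nu\,d^2/(2M)\ge1$. Also $\bar u^2\le c^2+5\eta d\le\tau-2d/5$, so $\bar u<1$. For $1\le l\le J$, put
\[
c_l=c+l\Delta,\qquad u_l=c_l+\frac\Delta2\le\bar u,\qquad \lambda_l=\frac{p(c_l)}{\alpha},\qquad m_l=\frac{c_l+\tau u_l}{\sqrt{1+u_l^2}} .
\]
By \eqref{eq:up}, for large $B$,
\begin{equation}\label{eq:geom}
\lambda_1\le1/8,\qquad \lambda_{l+1}\le\lambda_l/8,\qquad p(c_l+\Delta/4)\le p(c_l)/2 .
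\end{equation}

Choose $K$ with $K\lambda_J\ge8$. Let $Y,\zeta_1,\zeta_2,\dots$ be independent standard normal variables, independent of $W$. The false nulls form $J$ groups. Group $l$ has $n_l=\lceil K\lambda_l\rceil$ members, all with numerator $\sqrt\nu\,m_l-Y$. The remaining hypotheses are true nulls, with $X_k=\tau Y+\sqrt{1-\tau^2}\,\zeta_k$. Since $\tau\le\rho$, condition \eqref{eq:rho} holds. By \eqref{eq:geom},
\begin{equation}\label{eq:sizes}
\sum_{l\ge i}n_l\le4K\lambda_i\quad\text{for each }i,\qquad\text{and hence}\quad K_0\ge K/2 .
\end{equation}

Fix a true null $k$ and an index $i\le J$. In Steps 2--4 we condition on $U_k=u\in[c_i,c_i+\Delta/4]$. Then $W=L/\sqrt{1+u^2}$, where $L^2\sim\chi^2_{\nu+1}$.

\emph{Step 2: the signals.} Write $Y=\tau X_k+\sqrt{1-\tau^2}\,Z$, where $Z$ is standard normal and independent of $(X_k,W)$. The common statistic of group $l$ is
\[
U^{(l)}=f_l(u)+\sqrt{1+u^2}\left\{m_l\left(\frac{\sqrt\nu}{L}-1\right)-\sqrt{1-\tau^2}\,\frac ZL\right\},
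\qquad f_l(u)=m_l\sqrt{1+u^2}-\tau u .
\]
We have $m_l\le(1+\tau)\bar u/\sqrt{1+\bar u^2}\le\sqrt2$, so $|U^{(l)}-f_l(u)|\le D$ for all $l$. Moreover, $f_l(u_l)=c_l$, and on $[c,\bar u]$,
\[
-1\le f_l'\le\frac{(1+\tau)\bar u^2}{1+\bar u^2}-\tau=\frac{\bar u^2-\tau}{1+\bar u^2}\le-\frac d5 .
\]
Since $d\Delta=M/\sqrt\nu$, it follows that
\[
f_i(u)\ge c_i+\frac{M}{20\sqrt\nu},\qquad \varepsilon-2\eta\le f_l(u)\le c_l-\frac{M}{10\sqrt\nu}\quad(l<i).
\]
With conditional probability at least $3/4$, we have $D\le M/(20\sqrt\nu)$. On that event, for large $B$, we get $U^{(i)}\ge c_i$ and $0<U^{(l)}\le c_l-M/(20\sqrt\nu)$ for all $l<i$. By \eqref{eq:up}, for large $B$, the p-values of the groups then satisfy
\begin{equation}\label{eq:signals}
P^{(i)}\le p(c_i),\qquad P^{(l)}>5p(c_l)\quad\text{for all }l<i .
\end{equation}

\emph{Step 3: the other nulls.} For a true null $j\ne k$,
\[
U_j=\tau^2u+\sqrt{(1-\tau^4)(1+u^2)}\;Z'/L,
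\]
where $Z'$ is standard normal and independent of $L$. Since $1-\tau^2\ge1-\tau\ge d/2$, we have
\[
c-\tau^2u\ge c(1-\tau^2)-2\eta d\ge\varepsilon(1-\tau^2)/2 .
\]
Also $(1-\tau^4)(1+u^2)\le4(1-\tau^2)$. Therefore $|U_j|\ge c$ implies $|Z'|\ge\gamma L$, where $\gamma^2=\varepsilon^2d/32$. The probability of this event is at most
\[
2\,\E e^{-\gamma^2L^2/2}=2(1+\gamma^2)^{-(\nu+1)/2}\le2e^{-2\eta d\nu}.
\]
By \eqref{eq:low}, $\lambda_J\ge e^{-\eta d\nu}$, so the probability is at most $\lambda_J/8$ for large $B$.

Let $N_0$ count the true nulls with p-value at most $\alpha$. Its conditional mean is at most $1+K\lambda_J/8\le K\lambda_J/4$. By Markov's inequality, with conditional probability at least $3/4$,
\begin{equation}\label{eq:nulls}
N_0\le K\lambda_J .
\end{equation}

\emph{Step 4: the BH cutoff.} Suppose that \eqref{eq:signals} and \eqref{eq:nulls} both hold. This has conditional probability at least $1/2$. The $n_i$ p-values of group $i$ are at most $p(c_i)\le\alpha n_i/K$. Hence $R\ge n_i$, and $H_k$ is rejected because $P_k\le p(c_i)$.

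Let $l\le i$ be the smallest index of a rejected group. By \eqref{eq:sizes} and \eqref{eq:nulls}, $R\le5K\lambda_l$. Thus $P^{(l)}\le\alpha R/K\le5p(c_l)$, and \eqref{eq:signals} forces $l=i$. We conclude that $H_k$ is rejected and $R\le5K\lambda_i$.

\emph{Step 5: summation.} The intervals $[c_i,c_i+\Delta/4]$ are disjoint. By \eqref{eq:geom} and the symmetry of $U_k$, the $i$th interval has probability at least $p(c_i)/4$. Therefore
\[
\FDR\ge K_0\sum_{i=1}^J\frac{p(c_i)}4\cdot\frac12\cdot\frac1{5K\lambda_i}=\frac{K_0J\alpha}{40K}\ge\frac{\eta}{160M}\,\sqrt\nu\,d^2\,\alpha . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Theorem~\ref{th:main} gives $\alpha_\nu^*\ge p(1)$. Apply Theorem~\ref{th:sharp} with $\varepsilon=1/2$, $\rho=1$ and $1-c^2=C\nu^{-1/4}$, where $b(1+C^2)>1$. For large $\nu$, the BH procedure then fails at level $p(c)$. By \eqref{eq:low},
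\[
\alpha_\nu^*\le p(c)\le e^{\nu(1-c)}p(1)\le e^{C\nu^{3/4}}p(1).
\]
Finally, $(\nu-1)/2\le-p'(1)/p(1)\le\nu$ and $-p'(1)\asymp\sqrt\nu\,2^{-\nu/2}$. So $\log p(1)=-(\nu/2)\log2+O(\log\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:separate}]
Under the global null, the FDR is the probability of at least one rejection.

\emph{Step 1: inclusion--exclusion.} Let $K=3$ and $w=\alpha/3$. For a function $F$ on $\{1,2,3\}^3$, define
\[
\mathcal T[F]=\sum_{t\sim(1,2,3)}F(t)-\sum_{t\sim(2,2,3)}F(t)-\sum_{t\sim(1,3,3)}F(t)+F(3,3,3),
\]
where each sum runs over the distinct rearrangements of the given triple. Let $Q(t)$ be the indicator that $P_k\le t_kw$ for $k=1,2,3$, and let
\[
D_{jk}=\id_{\{P_j\le2w,\,P_k\le2w\}}-\id_{\{P_j\le w,\,P_k\le2w\}}-\id_{\{P_j\le2w,\,P_k\le w\}}.
\]
Then
\begin{equation}\label{eq:ie}
\id_{\{R>0\}}=\sum_k\id_{\{P_k\le w\}}+\sum_{j<k}D_{jk}+\mathcal T[Q].
\end{equation}
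If some $P_k>3w$, then $\mathcal T[Q]=0$ and the identity is immediate. Otherwise $R>0$, and one checks the ten possible sorted patterns of $(\lceil P_k/w\rceil)_k$. The value of $\mathcal T[Q]$ is $1$ on $111$, $233$ and $333$, it is $-1$ on $122$, it is $-2$ on $222$, and it is $0$ on the other five.

\emph{Step 2: small p-values.} Let $G_1,G_2$ be standard normal with correlation $\varrho\in(0,1)$. Let $G_3=\theta_0G_1+(1-\theta_0)G_2$, where $\theta_0\in(0,1)$. The three correlations lie in $(0,1)$. Up to scale, these variables are the pairwise differences of the treatment responses $G_0+\theta_0G_1$, $G_0$ and $G_0-(1-\theta_0)G_2$, where $G_0$ is an independent normal variable.

An orthogonal transformation turns the $n$ observations of $G_k$ into $(y_k,\xi_k)\in\R\times\R^\nu$, where $y_k$ is $\sqrt n$ times the sample mean. The $n$ transformed observations are again independent copies of $(G_1,G_2,G_3)$. With $x_k=\xi_k/y_k$, we have
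\[
P_k=p(1/\|x_k\|),\qquad x_3=\theta x_1+(1-\theta)x_2,\qquad \theta=\theta_0y_1/y_3 .
\]
As $s\downarrow0$, $p(1/s)$ is asymptotic to a constant times $s^\nu$. Given $(y_1,y_2)$, the pair $(x_1,x_2)$ has a centered normal density on $\R^{2\nu}$. This density is largest at the origin, where it is a constant times $|y_1y_2|^\nu$. Rescaling and dominated convergence give
\begin{equation}\label{eq:limit}
\lim_{w\downarrow0}w^{-2}\,\E Q(t)=C\,\E\big[|y_1y_2|^\nu F_\theta(t)\big]
\end{equation}
for some $C>0$ not depending on $t$, where
\[
F_\theta(t)=\operatorname{vol}\big\{(x_1,x_2):\ \|x_1\|^\nu\le t_1,\ \|x_2\|^\nu\le t_2,\ \|\theta x_1+(1-\theta)x_2\|^\nu\le t_3\big\}.
\]
Volume is normalized so that the unit ball of $\R^\nu$ has volume one.

The same argument for any pair gives $\p(P_j\le sw,P_k\le tw)=C_{jk}\,st\,w^2+o(w^2)$. Since $4-2-2=0$, we get $\E D_{jk}=o(w^2)$. By \eqref{eq:ie} and \eqref{eq:limit},
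\begin{equation}\label{eq:expansion}
\FDR=\alpha+C\,\E\big[|y_1y_2|^\nu\,\mathcal T[F_\theta]\big]w^2+o(w^2).
\end{equation}

\emph{Step 3: the sign.} Let $\theta<1$ be close to $1$, and put $\lambda=\theta^{-\nu}$. There are three cases for $t\in\{1,2,3\}^3$.
\begin{itemize}
\item If $t_1<t_3$, or if $t_1=t_3\ge t_2$, then the third constraint in $F_\theta(t)$ is redundant, and $F_\theta(t)=t_1t_2$.
\item If $t_1>t_3$, then the first constraint is redundant, and $F_\theta(t)=\lambda t_2t_3$.
\item The only other triple occurring in $\mathcal T$ is $(2,3,2)$. Here $\theta2^{1/\nu}+(1-\theta)3^{1/\nu}>2^{1/\nu}$, so the third constraint removes a set of positive volume, and $F_\theta(2,3,2)<6$.
\end{itemize}
Adding the terms,
\[
\mathcal T[F_\theta]=(7+7\lambda)-\big(4+4\lambda+F_\theta(2,3,2)\big)-(6+3\lambda)+9=6-F_\theta(2,3,2)>0 .
\]
Fix such a value as $\theta_0$. The map $\theta\mapsto\mathcal T[F_\theta]$ is bounded and continuous. As $\varrho\uparrow1$, we have $\theta\to\theta_0$ in probability, and $|y_1y_2|^\nu$ is uniformly integrable. The expectation in \eqref{eq:expansion} thus tends to $\E|y_1|^{2\nu}\,\mathcal T[F_{\theta_0}]>0$. Taking $\varrho$ close to $1$ proves (i).

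\emph{Step 4: every level.} Fix $\alpha\in(0,1)$. For a positive integer $j$, put
\[
\alpha_1=\frac{j\alpha}{j+3},\qquad \alpha_0=\frac{\alpha-\alpha_1}{1-\alpha_1}.
\]
Let $\mathcal B$ be the event that the ordered p-values of the three tests in (i) satisfy $P_{(r)}<r\alpha_0/3$ for some $r$. Since $\alpha_0\to0$ as $j\to\infty$, part (i) lets us fix $j$ with $\p(\mathcal B)>\alpha_0$.

Repeat each of $G_1,G_2,G_3$ exactly $N$ times, and add $jN$ independent standard normal coordinates, so that $K=(j+3)N$. Let $\mathcal A_N$ be the event that, for some $r$, at least $r$ of the added p-values are at most $\alpha r/K=\alpha_1r/(jN)$. On $\mathcal A_N$, the BH procedure makes a rejection. This event is independent of $\mathcal B$, and it has probability exactly $\alpha_1$ \citep{S86}.

On $\mathcal B$, choose $r$ and $t$ with $P_{(r)}<t<r\alpha_0/3$. By the law of large numbers, the fraction of all $K$ p-values that are at most $t$ converges to a limit of at least $(r+jt)/(j+3)$. This exceeds $t/\alpha$, because $t<r\alpha_0/3$. So, almost surely on $\mathcal B$, the BH procedure makes a rejection for all large $N$. Therefore
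\[
\liminf_{N\to\infty}\FDR\ge\alpha_1+(1-\alpha_1)\p(\mathcal B)>\alpha_1+(1-\alpha_1)\alpha_0=\alpha .
\]

Fix $N$ with $\FDR>\alpha$. The correlation matrix $\Sigma$ of this model has nonnegative entries. For small $\delta>0$, the matrix $(1-2\delta)\Sigma+\delta I_K+\delta\mathbf 1\mathbf 1^\top$ is a positive definite correlation matrix with positive entries. The FDR is continuous in the correlation matrix, because each p-value equals a BH threshold with probability zero. The strict inequality thus persists for small $\delta$, which proves (ii).
\end{proof}

\end{document}
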